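# Short solutions of quadratic twisted equations in free, virtually special and hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diekert, Frid, Natterer and Thumm solve quadratic twisted equations in free groups in PSPACE. They ask whether the NP bound for ordinary quadratic equations extends to twists or to rational constraints. We prove that it extends to all twists, together with any fixed rational constraints that are closed in the profinite topology. In fact, every solvable system has a solution of polynomial length. We prove the same bound for virtually compact special groups with convex-cocompact subgroup constraints, and for all hyperbolic groups with finite-index constraints.

## 1. Introduction

A system of equations over a finitely generated group is *quadratic* if each variable occurs at most twice in total, counting inverses. Its *size* is its total length plus its number of variables.

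We recall the twisted setting of [DFNT]. A finite group $G=G_+\cup G_-$ permutes a finite alphabet $A$. It acts on $F(A)$, a free product of copies of $\mathbb Z$ and $\mathbb Z/2$, with $G_+$ acting by automorphisms and $G_-$ by anti-automorphisms. A central involution $\iota\in G_-$ acts as inversion. The variables form a $G$-set, and solutions are equivariant. A twisted system is *quadratic* if each orbit of variables occurs at most twice, and at most once if its stabilizers meet $G_-$.

### Previous results

Without twists or constraints, solvability of quadratic equations is NP-complete in nonabelian free groups [KLMT], and shortest solutions have polynomial length [LM]. Both statements extend to non-cyclic torsion-free hyperbolic groups [KMTV].

With twists or rational constraints, the best known upper bound is PSPACE [DE, DFNT]. The authors of [DFNT] call membership in NP their most pressing open question. They also propose extending their work to right-angled Artin groups and hyperbolic groups. To my knowledge, the best bounds for quadratic equations in virtually free groups, right-angled Artin groups and hyperbolic groups with torsion are the PSPACE bounds for general equations [DE, DJK, CE].

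### New results

**Theorem 1.** Fix $G$, $A$ and a finite family $\mathcal R$ of rational subsets of $F(A)$ that are closed in the profinite topology. Consider quadratic twisted systems with a constraint $x\in R_x\in\mathcal R$ on one variable $x$ from each orbit. Every solvable system of size $n$ has a solution of length polynomial in $n$. Hence solvability is in NP. It is NP-complete if $F(A)$ is a nonabelian free group and $F(A)\in\mathcal R$.

Closed rational sets include $F(A)$, finite sets, recognizable sets, finitely generated subgroups, and finite unions of products of these. Taking $\mathcal R=\{F(A)\}$ settles the question of [DFNT] for twists, including arbitrary stabilizers and palindromic variables.

Theorem 1 comes from a more general result. Let $\Gamma$ act properly and cocompactly on a CAT(0) cube complex $X$. The action is *virtually special* if some finite-index subgroup acts freely with special quotient in the sense of [HW]. A subgroup is *convex-cocompact* if it acts cocompactly on a nonempty convex subcomplex.

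**Theorem 2.** Fix a virtually special action of $\Gamma$. Fix finitely many constraints, each a finite union of sets $g_0K_1g_1\cdots K_lg_l$ with $g_i\in\Gamma$ and $K_i$ convex-cocompact. Every solvable quadratic system over $\Gamma$ with these constraints has a solution of polynomial length, and solvability is in NP.

This covers virtually free groups and right-angled Artin and Coxeter groups. By passing to a semidirect product, it also covers equations in right-angled Artin groups twisted by graph automorphisms, inversions of generators and reversal.

**Theorem 3.** The conclusion of Theorem 2 holds in every hyperbolic group, with torsion allowed, for constraints that are unions of cosets of a fixed finite-index subgroup.

If $\Gamma$ is hyperbolic and $H$ is finite, then $\Gamma\rtimes H$ is hyperbolic. So Theorem 3 includes equations twisted by any finite group of automorphisms.

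### Scope

I do not prove membership in NP for arbitrary rational constraints. The non-closed constraint $\{a,b\}^*$ already encodes quadratic word equations, for which this is a long-standing open problem; see [DNT, Y].

The length bound requires fixed constraints. Consider $x_1=x_2,\dots,x_{k-1}=x_k$, with $x_1\in a\langle a^2\rangle$ and $x_i\in\langle a^{p_i}\rangle$ for $i\ge2$, where $p_i$ is the $i$-th prime. In a shortest solution each variable has length $p_2\cdots p_k$.

### Plan

Section 2 shows that substitutions between quadratic words can be made short while respecting a finite quotient. Section 3 uses this to eliminate variables in virtually free groups. Section 4 treats finite extensions of right-angled Coxeter groups, by induction on the number of distinct letters in a value. Section 5 deduces the theorems.

All constants and polynomials depend only on the fixed groups, homomorphisms and constraints.

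## 2. Short substitutions between quadratic words

Fix a finitely generated group $\Gamma$ and an epimorphism $\varphi:\Gamma\to Q$ onto a finite group of order $\nu$.

Letters are either *unknowns* or *coefficients*. A *block* is a *handle* $xyx^{-1}y^{-1}$, a *square* $x^2$, or a *boundary block* $t^{-1}c^{\pm1}t$, where $x,y,t$ are unknowns and $c$ is a coefficient. A *block word* $s$ is a product of blocks on disjoint sets of letters. We write $F(s)$ for the free group on its letters.

A *change of basis* rewrites a word in another free basis that contains the coefficients. It has *size at most $L$* if each element of either basis has length at most $L$ in the other. For example, conjugating a block by a word in the other letters gives a block in a new basis.

The first lemma is the classification of surfaces with length estimates; compare [LM].

**Lemma 4.**

(a) Let $w$ be a word of length $n$ in which each unknown occurs exactly twice and each coefficient once. A change of basis of size $O(n)$ gives $w=sc_0$, where $s$ is a block word whose coefficients have been replaced by nonempty words $c_1,\dots,c_m$. The $c_i$ are words in the original coefficients, each of which occurs exactly once in $c_0\cdots c_m$. Some new unknowns, called *spare*, may not occur in $s$.

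(b) The blocks of a block word of length $n$ can be put in any order by a change of basis of size $O(n)$ that conjugates each block.

*Proof.* (a) Starting with $u=w$, repeatedly write $u=bu'$ by one of the following rules, and continue with $u'$. Here $x,y$ denote unknowns or their inverses, and $c$ contains no unknown.

| $u$ | New letters | $b$ | $u'$ |
|---|---|---|---|
| $AxBxC$ | $p=AxBA^{-1}$ | $p^2$ | $AB^{-1}C$ |
| $AxByCx^{-1}Dy^{-1}E$ | $p=AxBy(AD)^{-1}$, $q=ADCx^{-1}A^{-1}$ | $pqp^{-1}q^{-1}$ | $ADCBE$ |
| $Ax^{-1}cxE$ | $t=xA^{-1}$ | $t^{-1}ct$ | $AE$ |

If an unknown remains and the first two rules do not apply, the third applies to an innermost pair. If $c$ is empty, we omit $b$, and $t$ is spare. The word $u'$ consists of old letters, so every new letter has length $O(n)$ in the old basis.

Conversely, every prefix of $u$ equals a word of length at most $|b|$ in the letters of $b$, times a prefix of $u'$. The possible left factors are:

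- $1,p,p^2$ for the first rule;
- $1,q^{-1},p,pq,b$ for the second;
- the prefixes of $b$ for the third.

By induction, every prefix of $w$ has length $O(n)$ in the final basis. Each old letter is a quotient of two prefixes.

(b) Use the rule $AbE=(AbA^{-1})\cdot AE$ to extract the blocks in the required order. The same induction, for prefixes ending between blocks, bounds each conjugator $A$ in the final basis. ∎

Now give each letter a *label* in $Q$, and label elements of $\Gamma$ by $\varphi$. Labels extend multiplicatively, and new bases inherit them. Let $s,s'$ be labelled block words with the same labelled coefficients. A *morphism* $s\to s'$ is a label-preserving homomorphism
$$\theta:F(s)\to F(s')*\Gamma$$
that fixes the coefficients and satisfies $\theta(s)=s'$. Its *size* is the greatest length of the image of a letter. Morphisms compose, after extending them by the identity on $\Gamma$.

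**Proposition 5.** Suppose that $s$ has $n$ distinct letters and $s'$ has at most $n$. If a morphism $s\to s'$ exists, then one of size polynomial in $n$ exists.

*Proof.* We may apply changes of basis of polynomial size to either word. By Lemma 4(b), assume that the boundary blocks come first in both words, with the coefficients in the same order.

Call a product of blocks *null* if its label is $1$. If $p$ is null, the move $rp=p(p^{-1}rp)$ changes the label of no letter. Any family of disjoint null factors can therefore be moved to the far left, keeping all labels, by one change of basis of size $O(n)$.

**Step 1: two local moves.**

First, consider a product of handles and squares with more than $2\nu$ distinct letters. After a change of basis, it begins with a *trivial handle*, meaning one whose two letters have label $1$. This is a form of the stabilization argument in [DT].

To prove it, note that the product is the boundary word of a surface with one boundary component. That surface contains an orientable subsurface of genus $\nu$ with one boundary component. The subsurface is the thickening of a graph with two vertices and $2\nu+1$ edges $e_i$ between them, in the same cyclic order at both vertices. Three of the loops $e_ie_1^{-1}$ have the same label. The corresponding three edges thicken to a one-holed torus in which every loop has label $1$. By the classification of surfaces, this torus can be taken as the first handle.

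Second, define the *type* of a coefficient to consist of its label, its exponents in $s$ and $s'$, and the labels of its conjugators in $s$ and $s'$. There are at most $4\nu^3$ types. Among more than $4\nu^4$ consecutive boundary blocks, some $\nu$ have the same type. Move these to the front unchanged, conjugating the blocks they pass. Do this in both words simultaneously. Their product is null in both.

Call a trivial handle, or a product of $\nu$ boundary blocks of one type, a *packet*.

**Step 2: extracting packets at polynomial cost.**

We treat three parts separately: the two boundary parts together, the remaining part of $s$, and the remaining part of $s'$. We claim that a change of basis of polynomial size turns each part into $pr$, where $p$ is a product of packets and $r$ has bounded length.

Split the part into halves $s_1s_2$, and recursively write $s_i=p_ir_i$. Then
$$s_1s_2=p_1p_2\,(p_2^{-1}r_1p_2)\,r_2=p_1p_2p_3r.$$
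The last equality applies Step 1 repeatedly to a bounded number of blocks. Up to renaming, there are finitely many such labelled configurations, so this last change of basis has bounded size.

Let $L(n)$ bound the lengths of the new letters in the old basis, for parts with at most $n$ blocks. Since $p_2=s_2r_2^{-1}$, there is a constant $\kappa$ with
$$L(n)\le\kappa\bigl(L(\lceil n/2\rceil)+n\bigr).$$
Thus $L$ is polynomially bounded.

For the other direction, packets consist of final letters, so $p_2$ has length $O(n)$ in the final basis. The letters of $r_1,r_2$ are bounded words in $p_2$ and the letters of $p_3,r$. Let $M_d$ be the greatest final length of a remainder letter at recursion depth $d$. Then $M_0\le1$ and $M_{d+1}\le\kappa(M_d+n)$. The depth is $O(\log n)$, and the remainders at the leaves are the original blocks. This proves the claim.

**Step 3: a bounded model.**

Gather the packets one type at a time, and move the trivial handles to the front. This takes boundedly many changes of basis of linear size and gives
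$$s=T_kR_1\cdots R_j\,r,\qquad s'=T_{k'}R'_1\cdots R'_j\,r'.$$
Here $T_k$ is a product of $k$ trivial handles, and $r,r'$ have bounded length. The *runs* $R_i,R_i'$ consist of $\nu n_i>0$ boundary blocks of one type, with the same coefficients in the same order. Since $s'$ has no more letters than $s$, we have $k-k'+\kappa_0\ge0$ for a constant $\kappa_0$.

The *shape* of the pair consists of $(r,r')$, up to renaming, and the list of types of the runs. There are finitely many shapes. The pair is determined by its shape and the vector
$$(n_1,\dots,n_j,\ k',\ k-k'+\kappa_0)\in\mathbb N^{j+2}.$$

For each shape, consider the vectors for which a morphism exists. By Dickson's lemma, this set has finitely many minimal elements. Fix a morphism for each of them.

We obtain a morphism $\theta_0:s_0\to s_0'$ of bounded size, where $(s_0,s_0')$ has our shape and a coordinatewise smaller or equal vector. Thus $s_0,s_0'$ arise from $s,s'$ by deleting:

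- the first $a$ and $a'$ trivial handles respectively, where $a\ge a'$;
- blocks $2,\dots,l$ of each run, where $l\equiv1\pmod\nu$ depends on the run.

**Step 4: restoring the deleted blocks.**

Fix a run. After inverting its coefficients if necessary, its first $l$ blocks are $t_i^{-1}c_it_i$ in $s$ and $(t_i')^{-1}c_i^\varepsilon t_i'$ in $s'$. Put
$$u_i=t_i'(t_1')^{-1},\qquad d_i=u_i^{-1}c_iu_i.$$
If $\varepsilon=1$, let $v_i=u_i$. If $\varepsilon=-1$, let $v_i=c_i^{1-i}u_id_{i-1}\cdots d_1$. In both cases $v_i$ has label $1$ and length $O(n)$.

The element $D=\prod_{i=1}^l v_i^{-1}c_iv_i$ equals $d_1\cdots d_l$ in the first case and $d_l\cdots d_1$ in the second. Hence
$$\prod_{i=1}^l(t_i')^{-1}c_i^\varepsilon t_i'=(t_1')^{-1}D^\varepsilon t_1'.\tag{1}$$
Since $l\equiv1\pmod\nu$, the elements $D$ and $c_1$ have the same label.

Let $\eta$ substitute $D$ for $c_1$ in every run, fixing $\Gamma$ and all other letters of $s_0'$. Define $\theta$ as follows.

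- In each run, put $\theta(t_i)=v_i\,\eta\theta_0(t_1)$ for $1\le i\le l$.
- On the other unknowns of $s_0$, put $\theta=\eta\theta_0$.
- Map $a'$ of the deleted handles of $s$, in order, onto those of $s'$. Map the letters of the other deleted handles to $1$.

Then $\theta$ preserves labels and has size $O(n)$. It maps $\prod_{i=1}^l t_i^{-1}c_it_i$ to $\eta\theta_0(t_1^{-1}c_1t_1)$. By (1), $\theta(s)=T_{a'}\,\eta(s_0')=s'$. ∎

## 3. Eliminating unknowns over a tree

For a finite simple graph $\Lambda$, the right-angled Coxeter group $C$ is generated by the vertices of $\Lambda$. These generators are involutions, and adjacent ones commute. Let a finite group $H$ act on $\Lambda$. For $g=ch\in C\rtimes H$, let $|g|$ be the length of a reduced word for $c$, and let $\operatorname{supp}g$ be the set of letters in that word. We use $\Lambda\cup H$ as a generating set.

In this section $\Lambda$ has no edges, $V=C\rtimes H$, and $\varphi:V\to Q$ is a fixed epimorphism onto a finite group. The group $V$ acts vertex-transitively on the Cayley tree of $C$, and $|g|=d(o,go)$ for the base vertex $o$.

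Call $f$ a *factor* of $g$ if $g^{\pm1}=afb$ with $|g|=|a|+|f|+|b|$. A factor of a product of $k$ elements is a product of at most $k$ factors of those elements.

The next lemma is a triangulated form of the reduction process of Comerford and Edmunds [CoE], with labels preserved.

**Lemma 6.** Let $s$ be a block word with $n$ distinct letters, let $\sigma:F(s)\to V$ be a homomorphism, and label $s$ by $\varphi\sigma$. There are a block word $s'$ with the same coefficients and at most $n$ letters, and a homomorphism $\sigma':F(s')\to V$, such that:

1. $\sigma'$ agrees with $\sigma$ on coefficients, and $\sigma'(s')=\sigma(s)$;
2. there is a morphism $s\to s'$, where $s'$ is labelled by $\varphi\sigma'$;
3. the value of each letter of $s'$ is a product of $O(n^2)$ elements, each a generator, a factor of $\sigma(s)$, or a factor of the value of a coefficient.

*Proof.* Assume that $s$ is nonempty, with coefficients $c_1,\dots,c_m$. Add a coefficient $c_0$ with value $\sigma(s)^{-1}$. Take a polygon with boundary word $sc_0$ and glue the sides carrying the same unknown. This gives a surface $\Sigma$ whose boundary components are loops $c_i$ at distinct points $v_i$. The fundamental groupoid $\Pi$ of $\Sigma$ on these points is free on the letters of $s$.

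A *marking* is a triangulation of $\Sigma$ with boundary edges $c_0,\dots,c_m$, together with values in $V$ on its oriented edges. Sides and vertices of a triangle may be identified. We require the following.

- Reversing an edge inverts its value, and the product around each triangle is $1$.
- Each $c_i$ has its prescribed value.
- The induced homomorphism $\rho:\Pi\to V$ satisfies $\varphi\rho=\varphi\sigma$.
- Every triangle is *flat*: one side's length is the sum of the other two.

A marking with $N=O(n)$ edges exists. Triangulate the polygon, and use $\sigma$ to assign values. The corners of each triangle give three points in the tree. Subdivide the triangle into three, sending the new vertex to their median.

Choose a constant $K$ with the following property. Whenever
$$g=hg^{\pm1}h',\qquad\varphi(g)=q\qquad(h,h'\in H,\ q\in Q)\tag{2}$$
has a solution $g$, it has one with $|g|\le K$. This is possible because there are finitely many such conditions. Call an element *small* if it has length at most $K$ or is a factor of the value of some $c_i$. Factors of small elements are small.

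Take a marking with $N$ edges and minimum total length. We claim that all its edges are small.

Suppose not. Let $\ell$ be the greatest length of a non-small edge, and call the non-small edges of length $\ell$ *top* edges. They are interior edges. A top edge is a longest side of every triangle containing it, since it is a factor of that triangle's longest side. Such a triangle therefore has either one top side and two sides of length strictly between $0$ and $\ell$, or two top sides and a side with value in $H$.

Suppose some triangle has exactly one top side $e$. Then the triangle across $e$ is a different triangle. The four corners of the resulting quadrilateral map into the tree segment of $e$, and the apex of the first triangle maps to its interior. Replace $e$ by the other diagonal. Both new triangles are flat, and the new diagonal has length less than $\ell$. This contradicts minimality.

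Otherwise, the triangles with top sides form closed strips, glued along top edges. Fix one strip and let $g$ be the value of one of its top edges. The triangle relations express each of its top edges as $hg^{\pm1}h'$, and closing the strip imposes one equation of the form (2). Replace $g$ by a solution of length at most $K$ with the same label, and change the other top edges of the strip accordingly. This preserves all relations, edge labels and flatness, and it decreases the total length. The claim follows.

Choose a spanning forest of the triangulation with exactly one $v_i$ in each tree, and contract it. Then delete the edges dual to a spanning tree of the faces. This presents $\Sigma$ as a single polygon $uc_0$. The letters of $u$ form another basis of $\Pi$, and each is a path of $O(n)$ small edges. Since $u=c_0^{-1}=s$ in $\Pi$, identifying the base points gives a change of basis from $s$ to $u$.

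Apply Lemma 4(a) to $u$. Each of its rules leaves a closed path at $v_0$. The $c_i$ with $i\ge1$ are loops at distinct vertices other than $v_0$. So each nonempty coefficient word extracted is a single $c_i^{\pm1}$, and the final remainder is empty.

Thus $u$ becomes a block word $s'$. Let $\sigma'$ be given by $\rho$. Statements 1 and 3 follow. For statement 2, send each spare letter to an element of $V$ with the same label. ∎

**Proposition 7.** Let $S$ be a system of size $n$ over $V$. Suppose its variables are divided into *unknowns*, each occurring at most twice, and *parameters*, each occurring at most once. Let $\sigma$ be a solution.

Then there are a system $S'$ of size $O(n)$, with new unknowns and the same parameters and occurrence bounds, and a solution $\sigma'$ of $S'$ agreeing with $\sigma$ on the parameters. Moreover, for each unknown $x$ of $S$ there is a word $\theta(x)$ of polynomial length, in constants and variables of $S'$, such that:

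1. if $\tau$ solves $S'$ in any homomorphic image of $V$, then $x\mapsto\tau(\theta(x))$, with the same parameter values, solves $S$ there;
2. $\varphi\sigma'(\theta(x))=\varphi\sigma(x)$;
3. each value of $\sigma'$ is a product of polynomially many generators and factors of parameter values.

The bounds do not depend on the lengths of the parameter values.

*Proof.* Temporarily treat each occurrence of a constant as a further parameter. Join two equations when they share an unknown, and choose a rooted spanning forest of this graph. Working from the leaves, solve each non-root equation for the unknown joining it to its parent, and substitute into the parent. Each eliminated unknown becomes a word of length at most $n$ in the surviving letters. The remaining equations have disjoint sets of letters and total length at most $n$.

If one of these equations contains an unknown exactly once, solve for that unknown and discard the equation. Replace each surviving unknown that now occurs in no equation by a constant of bounded length with the same label.

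Lemma 4(a) turns each remaining equation into $sc_0=1$. Replace the spare letters by bounded constants with the same labels. Apply Lemma 6, treating the coefficient words of $s$ as letters, and put $s'c_0=1$ into $S'$. Proposition 5 gives a morphism $s\to s'$ of polynomial size.

Let $\theta$ be the composite of these substitutions. Statements 1 and 2 hold at each stage. Statement 3 follows from Lemma 6, since each coefficient word, including $c_0$, is a product of at most $n$ parameters and generators. ∎

## 4. Finite extensions of right-angled Coxeter groups

Now let $\Lambda$ be arbitrary, and put $W=C\rtimes H$. We use the standard solution of the word problem in $C$: any word can be reduced by swapping consecutive commuting letters and deleting factors $aa$, and reduced words for the same element differ only by swaps. A product is *reduced* if the lengths of its factors add.

We first record a version of Levi's lemma for traces.

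**Lemma 8.** Suppose $g_1\cdots g_k=1$ in $C$. Then there are elements $g_{ij}=g_{ji}^{-1}$, for $i\ne j$, such that:

1. $g_i=g_{i,i-1}g_{i,i-2}\cdots g_{i,i+1}$ is a reduced product, with indices modulo $k$;
2. if $i<p<j<q$, every letter of $\operatorname{supp}g_{ij}$ is adjacent to every letter of $\operatorname{supp}g_{pq}$.

Conversely, for any elements $g_{ij}=g_{ji}^{-1}$ satisfying 2, the products in 1, reduced or not, satisfy $g_1\cdots g_k=1$.

*Proof.* Write reduced words for the $g_i$ around a circle. Reduce their product to the empty word, and join positions that cancel by chords. Crossing chords carry adjacent letters. Among all choices of reduced words and pairings of equal letters with this property, take one with fewest crossings.

No chord has both ends in one $g_i$, since an innermost such chord would allow a cancellation in $g_i$. Chords from consecutive positions of $g_i$ do not cross, since swapping those positions would remove a crossing. So, as we read $g_i$, the other ends of its chords move backwards around the circle. Let $g_{ij}$ be the part of $g_i$ joined to $g_j$. Both statements follow.

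Conversely, join the symbols $g_{ij}$ and $g_{ji}$ in the formal product. Two such chords cross only when their indices interleave. An innermost pair therefore commutes with everything between its ends, and cancels. Repeat. ∎

Next we construct a normal form compatible with both inversion and graph automorphisms. A normal form compatible with inversion appears in [DM]. The height function below is modelled on the slices of Rips and Sela [RS].

Order the positions of a reduced word for $g\in C$ by the transitive closure of this relation: $x$ precedes $y$, and their letters are equal or non-adjacent. The resulting labelled poset depends only on $g$, and its linear extensions are the reduced words for $g$. Incomparable positions carry distinct commuting letters. Define
$$\operatorname{ht}_g(x)=\#\{y:y<x\}-\#\{y:y>x\}.$$
Height is strictly increasing, so each nonempty level set carries a clique of $\Lambda$. Let $\operatorname{nf}(g)$ be the sequence of these cliques in order of height.

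Consecutive cliques are distinct, because the word is reduced. The map $\operatorname{nf}$ is $H$-equivariant, and $\operatorname{nf}(g^{-1})$ is the reverse of $\operatorname{nf}(g)$.

For nonempty $B\subseteq\Lambda$, put $C_B=\langle B\rangle$. Call an element *$B$-light* if its support is a proper subset of $B$.

**Lemma 9.** Let $fg$ be a reduced product in $C_B$. There are factorizations of clique words
$$\operatorname{nf}(f)=pz_1,\qquad\operatorname{nf}(g)=z_2q,\qquad\operatorname{nf}(fg)=pz_0q$$
such that every subword of $z_0,z_1,z_2$ represents a product of at most four $B$-light elements of $C_B$. We may take $p$ empty if $f$ is $B$-light, and $q$ empty if $g$ is $B$-light.

*Proof.* Work in the poset of $fg$. Call a position of $f$ *good* if it lies below every position of $g$. For every position $x$ of $f$,
$$\operatorname{ht}_{fg}(x)\ge\operatorname{ht}_f(x)-|g|,$$
with equality if $x$ is good.

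Let $p$ be the longest prefix of $\operatorname{nf}(f)$ containing only good positions. In $fg$, the heights of its positions all shift by $-|g|$. They remain smaller than the heights of all other positions of $f$, and they are smaller than those of all positions of $g$. Hence $p$ is a prefix of $\operatorname{nf}(fg)$.

If the remainder $z_1$ is nonempty, its first level contains a position $x$ that is not below some position $y$ of $g$. No position of $z_1$ lies strictly below $x$. So we can list $z_1$ in two parts: first the positions incomparable with $x$, then those greater than or equal to $x$. The first part omits the letter of $x$. Every position in the second part is incomparable with $y$, so that part omits the letter of $y$. Both parts are $B$-light.

If $f$ is itself $B$-light, take $p$ empty instead. Construct $q,z_2$ symmetrically.

The positions of $p$ and $q$ are disjoint, so $\operatorname{nf}(fg)=pz_0q$, where $z_0$ has the positions of $z_1$ and $z_2$. These positions have a linear extension consisting of at most four $B$-light parts. Restricting it to the positions of any subword proves the lemma. ∎

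Fix a homomorphism $\varphi$ from $W$ to a finite group, with kernel contained in $C$. Write $g'\preceq g$ if
$$\varphi(g')=\varphi(g)\quad\text{and}\quad\operatorname{supp}g'\subseteq\operatorname{supp}g.$$
In that case $g$ and $g'$ have the same $H$-component. We compare assignments variable by variable.

**Theorem 10.** For every solution $\sigma$ of a quadratic system of size $n$ over $W$, there is a solution $\tau\preceq\sigma$ of length polynomial in $n$.

*Proof.* We use induction on an upper bound $r\le|\Lambda|$ for the sizes of the supports of the values of $\sigma$. If $r\le1$, all values have length at most $1$. Let $r\ge2$.

We replace the system and its solution several times. Each replacement has polynomial size and is quadratic. Each time, a short solution below the new solution, in the order $\preceq$, yields a short solution below the old one.

**Step 1: reduced products.**

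Substitute $xh$ for $x$, where $h$ is the $H$-component of $\sigma(x)$. All values now lie in $C$. Collecting the constants from $H$, write each equation as $f_1\cdots f_k=1$. Here each *term* $f_i$ is a letter of $\Lambda$, the identity, or an expression $hx^{\pm1}h^{-1}$.

Apply Lemma 8 to the values of these terms. Replace the equation by
$$f_i=y_{i,i-1}\cdots y_{i,i+1}\qquad(1\le i\le k),$$
with a new variable $y_{ij}$ of value $g_{ij}$ for $i<j$, and with $y_{ji}$ denoting $y_{ij}^{-1}$. Each new variable occurs twice. Condition 2 of Lemma 8 survives shrinking supports, so every solution below the new one satisfies the old equation.

Introduce variables for partial products, each occurring twice. Every equation now has the form $f_0=f_1f_2$, where the $f_i$ are terms and the product is reduced under $\sigma$. All supports still have size at most $r$.

**Step 2: aligning supports.**

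Call a variable or term *heavy* if the support of its value has size $r$. Call an equation heavy if it contains a heavy term. In a heavy equation $f_0$ is heavy, and every heavy term has the same support as $f_0$.

Choose a representative of each $H$-orbit of $r$-element subsets of $\Lambda$. Replace heavy variables by $H$-conjugates so that their supports are representatives. Conjugate each heavy equation so that the support of its left side is a representative $B$.

Each heavy term in this equation is now $hx^{\pm1}h^{-1}$, where $\operatorname{supp}\sigma(x)=B$ and $h$ lies in the setwise stabilizer $H_B$ of $B$. Its other terms are $B$-light.

**Step 3: lifting to a tree.**

For each representative $B$, take a free product of groups of order two, one for each nonempty clique in $B$. Let $V_B$ be its semidirect product with $H_B$. Sending a clique to the product of its letters gives an epimorphism
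$$\pi:V_B\to W_B:=C_B\rtimes H_B.$$
We use $\varphi\pi$, onto its image, to label elements of $V_B$.

For every heavy equation $f_0=f_1f_2$ with support $B$, introduce fresh variables and the equations
$$f_0=pz_0q,\qquad f_1=pz_1,\qquad f_2=z_2q,\tag{3}$$
$$z_0=z_1z_2.\tag{4}$$
If $f_1$ is not heavy, omit $p$ and the equation for $f_1$, and replace $z_1$ by $f_1$ in (4). Treat $f_2$ symmetrically. In $W$, equations (3) and (4) imply $f_0=f_1f_2$.

Let $S_B$ consist of all the equations (3) for $B$, read over $V_B$. Its unknowns are the heavy variables with support $B$ and the variables $p,q$. Its parameters are the $z_i$, each of which occurs once.

By Lemma 9 and the symmetries of $\operatorname{nf}$, the system $S_B$ has a solution in which each heavy variable $x$ has value $\operatorname{nf}(\sigma(x))$. The image of this solution in $W$ satisfies (4). Apply Proposition 7 to obtain $S_B'$, $\sigma_B'$ and $\theta_B$.

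**Step 4: applying the induction hypothesis.**

Let $T$ be the system over $W$ consisting of the non-heavy equations, the equations (4), and the images of all the $S_B'$. It is quadratic, since each parameter occurs once in (4) and at most once in $S_B'$. It is solved by $\sigma$ on the old non-heavy variables and by $\pi\sigma_B'$ on the others.

By Proposition 7(3) and Lemma 9, the value in $W$ of each variable of $S_B'$ is a product of polynomially many $B$-light elements of $W_B$. Here single letters are $B$-light because $r\ge2$. Substitute a corresponding product of fresh variables for each such variable. The resulting system is quadratic, has polynomial size, and has a solution whose supports all have size less than $r$.

By induction, there is a solution of polynomial length below it. Multiplying the factors back together gives a short solution $\tau$ of $T$. It preserves all labels, lies below $\sigma$ on the old non-heavy variables, and takes values in $W_B$ on the variables of $S_B'$.

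For each unknown $x$ of $S_B$, put $\tau(x)=\tau(\theta_B(x))\in W_B$. By Proposition 7(1), equations (3) hold in $W$. Hence all heavy equations hold. For heavy $x$, Proposition 7(2) gives $\varphi\tau(x)=\varphi\sigma(x)$, and
$$\operatorname{supp}\tau(x)\subseteq B=\operatorname{supp}\sigma(x).$$
Thus $\tau\preceq\sigma$. Every step has polynomial cost, and the induction has at most $|\Lambda|$ levels. ∎

## 5. Proofs of the main theorems

### Proof of Theorem 2

Fix a solution $\sigma$. For each variable $x$, choose a set $g_0K_1g_1\cdots K_lg_l$ from its constraint that contains $\sigma(x)$. Substitute $g_0x_1g_1\cdots x_lg_l$ for $x$, with $x_i\in K_i$. The system stays quadratic. So we may assume that every constraint is a convex-cocompact subgroup $K$.

Fix a vertex $o$ of $X$. For each $K$, choose a convex subcomplex $Y$ on which it acts cocompactly. Cubical neighbourhoods of convex subcomplexes are convex, so we may assume that $o\in Y$.

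We use the canonical completion and retraction of Haglund and Wise [HW], in a form close to Shepherd's imitator construction [Sh].

**Colours.** By [HW, §3], a compact special cube complex has a finite cover without loops in which hyperplanes do not self-intersect, self-osculate (directly or indirectly) or inter-osculate. Hence $\Gamma$ has a normal subgroup $N$ of finite index, acting freely, with the following properties. Colour each edge by the $N$-orbit of its hyperplane, and call two colours adjacent if hyperplanes of those colours cross. Then:

- the edges at any vertex have distinct colours;
- two edges at a vertex with adjacent colours span a square.

Both properties persist when $N$ is made smaller.

Let $C$ be the right-angled Coxeter group of the graph of colours. Since $X$ is simply connected, the colours along a path from $v$ to $v'$ give a well-defined element $\lambda(v,v')\in C$.

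For a colour $a$, let $v\cdot a$ be the other end of the $a$-edge at $v$, or $v$ itself if there is no such edge. If $a,b$ are adjacent, the square property shows that $v$ has an $a$-edge exactly when $v\cdot b$ does, and that $v\cdot ab=v\cdot ba$. This defines a right action of $C$ on the vertex set $X^0$, with $v\cdot\lambda(v,v')=v'$.

Using only the edges of $Y$ gives, in the same way, an action $*$ of $C$ on $Y^0$. It commutes with $K_0=K\cap N$.

**Adapting the colours to $Y$.** The homomorphism $N\to C$, $g\mapsto\lambda(o,go)$, makes $N$ act on the finite set $K_0\backslash Y^0$. Let $N_Y$ be the kernel of this action. For $g\in N_Y$ and any vertex $y$, the element $\lambda(y,gy)$ is conjugate to $\lambda(o,go)$, so it also acts trivially. We draw two consequences.

(i) *If $g\in N_Y$ and $y,gy\in Y^0$, then $g\in K$.*

Indeed, $gy=y*\lambda(y,gy)\in K_0y$, and $N$ acts freely.

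(ii) *No $g\in N_Y$ maps the hyperplane of an edge $e$ of $Y$ to the hyperplane of an edge $e'$ leaving $Y$.*

Suppose it does. Let $a$ be the common colour, and let $y'$ be the endpoint of $e'$ in $Y$. Choose the endpoint $y$ of $e$ for which $gy$ and $y'$ lie on the same side of the hyperplane of $e'$. A path alongside this hyperplane shows that $\lambda(y',gy)$ is a product of colours adjacent to $a$. The vertex $y'$ has no $a$-edge in $Y$. Therefore neither does
$$y'*\lambda(y',gy)=y*\lambda(y,gy).$$
But this vertex is a $K_0$-translate of $y$, which has one. This proves (ii).

Replace $N$ by a finite-index normal subgroup of $\Gamma$ contained in every $N_Y$, and redefine the colours, $C$, $\lambda$ and the action on $X^0$. By (ii), a colour that occurs in $Y$ never occurs on an edge leaving $Y$.

**Retraction.** The finite group $H=\Gamma/N$ acts on the graph of colours. Put $W=C\rtimes H$. The formula
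$$j(g)=\lambda(o,go)\,(gN)$$
defines a homomorphism $j:\Gamma\to W$.

We have $g(v\cdot c)=(gv)\cdot g(c)$ for $g\in\Gamma$ and $c\in C$. Hence $W$ acts on the right on the finite set $N\backslash X^0$, with $ch$ sending $Nv$ to $h^{-1}N(v\cdot c)$. Let $D$ be the stabilizer of $No$.

For $ch\in D$, there is a unique $g\in\Gamma$ with $gN=h$ and $go=o\cdot c$. Put $\psi(ch)=g$. The equivariance formula shows that $\psi:D\to\Gamma$ is a homomorphism. Moreover,
$$j(\Gamma)\subseteq D,\qquad\psi j=\mathrm{id},\qquad d(o,\psi(w)o)\le|w|.$$

Choose a finite quotient $\varphi$ of $W$ with kernel in $C\cap D$. Apply Theorem 10 to the image under $j$ of the system and of $\sigma$. We obtain a short solution $\tau\preceq j\sigma$, whose values lie in $D$. Then $\psi\tau$ solves the original system. It has polynomial length by the Švarc–Milnor lemma.

It remains to check the constraints. Suppose that $g=\sigma(x)\in K$, and put $g'=\psi\tau(x)$. The support of $j(g)$ consists of colours of $Y$, so the same holds for $\tau(x)$. These colours never lead out of $Y$, so $g'o\in Y$. Also $g'g^{-1}\in N$, and this element maps $go\in Y$ to $g'o\in Y$. By (i), $g'\in K$.

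Finally, convex-cocompact subgroups are undistorted, so each value can be guessed as a word of polynomial length in generators of its constraint subgroup. The embedding $j$ solves the word problem of $\Gamma$ in polynomial time. Hence solvability is in NP. ∎

### Proof of Theorem 1

We use the theorem of Pin–Reutenauer and Ribes–Zalesskii [PR, RZ]:

> In a finitely generated free group, the profinite closure of a rational set is a finite union of sets $gK_1\cdots K_l$, with each $K_i$ a finitely generated subgroup. All such unions are closed.

The description of closures also holds in $F(A)$. Indeed, let $F$ be a free subgroup of finite index. It is open and closed, and it inherits its own profinite topology. For a rational set $R$ and a coset $tF$, Schreier rewriting of an automaton shows that $t^{-1}R\cap F$ is rational in $F$. Apply the theorem to these finitely many sets.

We first remove the stabilizers of the variables. Fix a solution $\sigma$ and an orbit representative $x$ with stabilizer $G_x$. Put $P=G_x\cap G_+$. A reduced word is fixed by $P$ exactly when its letters lie in the set $A^P$ of fixed letters. The subgroup $F(A^P)$ is closed, being the fixed set of continuous maps of a Hausdorff space. Recall also Benois's theorem: a subset of $F(A)$ is rational exactly when its reduced words form a regular language (see [DFNT, §2]).

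If $G_x=P$, replace the constraint and the stabilizer condition by $x\in R_x\cap F(A^P)$. This set is closed and rational.

Otherwise, fix $\alpha\in G_x\cap G_-$. The reduced word $\sigma(x)$ has the form $uau^\alpha$, where $u$ is a word over $A^P$ and $a\in A^P\cup\{1\}$ is fixed by $\alpha$. Let
$$L=\{u\in(A^P)^*: uau^\alpha\text{ is reduced and lies in }R_x\}.$$
This language is regular. Indeed, if a homomorphism $\mu$ to a finite monoid $M$ recognizes the reduced words of $R_x$, then $u\mapsto(\mu(u),\mu(u^\alpha))\in M\times M^{\mathrm{op}}$ recognizes $L$.

Let $\overline L\subseteq F(A^P)$ be its profinite closure. For every $y\in\overline L$, the element $yay^\alpha$ lies in $R_x$, by continuity. It is also fixed by $G_x$, because $\alpha$ normalizes $P$ and $\alpha^2\in P$. Substitute $yay^\alpha$ for $x$, with the constraint $y\in\overline L$. The orbit of $x$ occurred at most once, so $y$ occurs at most twice.

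Only finitely many constraint sets arise in this way, independently of the system.

Now put $\Gamma=F(A)\rtimes G_+$. A twist by $\alpha\in G_+$ is conjugation by a constant of $\Gamma$. For $\alpha\in G_-$, we have $x^\alpha=(x^{\alpha\iota})^{-1}$. We obtain a solvable ordinary quadratic system over $\Gamma$ of linear size, each solution of which gives a solution of the twisted system.

The group $\Gamma$ is virtually free, so it acts properly and cocompactly on a tree. This action is virtually special, and finitely generated subgroups are convex-cocompact. Theorem 2 therefore gives a solution of polynomial length in $\Gamma$, and hence in its finite-index subgroup $F(A)$.

Such a solution can be verified in polynomial time using free reduction and fixed finite automata. NP-hardness is due to [KLMT]. ∎

### Proof of Theorem 3

We use the following form of the theorem on canonical representatives. It is due to Rips and Sela [RS] in the torsion-free case and to Dahmani and Guirardel [DG, §9] in general; for the dependence on the number of equations, see also [CE, §§6–7].

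> For every hyperbolic group $\Gamma$ there are a finitely generated virtually free group $V$, an epimorphism $\pi:V\to\Gamma$ and a constant $\kappa$ with the following property. Let $\sigma$ solve $m$ equations $z_1z_2z_3=1$, where the $z_i$ are variables or their inverses. Then $\sigma$ lifts to an assignment $\tilde\sigma$ in $V$ with $|\tilde\sigma(x)|\le\kappa(|\sigma(x)|+1)$. For each equation there are $l_i,c_i\in V$, indexed modulo $3$, such that
> $$\tilde\sigma(z_i)=l_ic_il_{i+1}^{-1},\qquad|c_i|\le\kappa m,\qquad\pi(c_1c_2c_3)=1.$$

Here $|\cdot|$ denotes word length.

Triangulate the given system, padding with the constant $1$ where necessary. It remains quadratic and has size $O(n)$. Apply the quoted theorem to a solution, temporarily regarding each occurrence of a constant as a variable.

Consider the equations $z_i=l_ic_il_{i+1}^{-1}$ over $V$. Keep the $c_i$ and the lifts of the original constants fixed, and regard the $l_i$ as new variables. Each $l_i$ occurs twice, so this is a solvable quadratic system of size $O(n^2)$. Pull the constraints back along $\pi$. They remain unions of cosets of a fixed finite-index subgroup.

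Theorem 2 gives a solution of polynomial length in $V$. Since
$$z_1z_2z_3=l_1c_1c_2c_3l_1^{-1},$$
its image solves the original system and satisfies the constraints. Dehn's algorithm and a fixed coset table verify this in polynomial time. ∎
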